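\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Closed Geodesics on Manifolds with Stably Unbounded Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove two cases of the closed geodesics conjecture for manifolds with infinite fundamental group, aspherical manifolds included.
If a closed manifold of dimension at least two has a finite cover with nonzero first Betti number, then every Riemannian metric whose minimal closed geodesics have diagonalizable linearized Poincar\'e maps has infinitely many closed geodesics.
If a subgroup of finite index in the fundamental group has a stably unbounded conjugation-invariant norm, for instance because it has a nonzero homogeneous quasimorphism, then so many closed geodesics exist for a $C^\infty$-generic metric in every conformal class.
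The conjecture for arbitrary metrics is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension at least $2$, with fundamental group $G$ and universal cover $X$. Closed geodesics are understood to be nonconstant, and are counted by their images. The \emph{closed geodesics conjecture} asserts that $M$ has infinitely many of them.

The conjecture has recently been proved for finite $G$ by Wang~\cite{Wang} and by Chen, Deng and Zhang~\cite{CDZ}, following the solution for spheres in~\cite{OpenAI}. It remains open for infinite $G$. Every nontrivial free homotopy class contains a closed geodesic, so in a counterexample $G$ is covered by the conjugates of finitely many cyclic subgroups. Von Puttkamer and Wu~\cite{PW} asked whether a finitely presented group with this property must be virtually cyclic. This is so for residually finite groups~\cite{BCEL}, and the infinite virtually cyclic case reduces to the theorem of Bangert and Hingston~\cite{BH}: \emph{if $G\cong\Z$, then $M$ has infinitely many closed geodesics}. The introduction of~\cite{DX} gives a current account.

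Without such information on $G$, even the $C^\infty$-generic form of the conjecture is open. Shelukhin and Zhang~\cite{SZ} treat bumpy metrics under a condition on the action of $G$ on the higher homotopy groups, which excludes aspherical manifolds. The result closest to ours is due to Contreras and Mazzucchelli~\cite{CM}: if $b_1(M)>0$, then a $C^\infty$-generic metric has infinitely many closed geodesics. Their proof perturbs the metric in order to create a transverse homoclinic orbit.

We strengthen their theorem in two directions. A \emph{line} is a complete geodesic of $X$ that minimizes length between any two of its points, and a closed geodesic is \emph{minimal} if its lifts are lines. A closed geodesic is \emph{locally maximal} if its orbit in the unit tangent bundle has a neighborhood containing no other complete orbit of the geodesic flow. Hyperbolic closed geodesics are locally maximal. Our first theorem involves no perturbation.

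\begin{theorem}
\label{TMain1}
Suppose that some finite cover of $M$ has nonzero first Betti number. Then $M$ has infinitely many closed geodesics under either of the following conditions:
\begin{enumerate}
\item[(i)] every minimal closed geodesic is locally maximal;
\item[(ii)] the linearized Poincar\'e map of every minimal closed geodesic is diagonalizable over $\mathbb C$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the other closed geodesics, or about intersections of stable and unstable manifolds.

Our second theorem dispenses with homology. A \emph{conjugation-invariant norm} on a group is a class function $\nu$ with $\nu(1)=0$, $\nu(g)=\nu(g^{-1})>0$ for $g\neq 1$, and $\nu(gg')\leq\nu(g)+\nu(g')$. As in~\cite{BIP}, a group is \emph{stably unbounded} if it has such a norm and an element $g$ with
$$
\lim_{k\to\infty}\frac{\nu(g^k)}{k}>0.
$$
This holds when there is a nonzero homomorphism to $\R$. More generally it holds when there is a nonzero homogeneous quasimorphism $q$, since if $q$ has defect $D$ we may put $\nu(g)=|q(g)|+D+1$ for $g\neq 1$.

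\begin{theorem}
\label{TMain2}
Suppose that $G$ has a stably unbounded subgroup of finite index. For every Riemannian metric $h$ on $M$ there is a smooth function $\phi\geq 0$ such that $(1+\varepsilon\phi)^2h$ has infinitely many closed geodesics for all $\varepsilon>0$. Moreover, the metrics with infinitely many closed geodesics contain a residual set in the $C^\infty$ topology, both among all metrics and within each conformal class.
\end{theorem}

Both theorems fall short of the full conjecture. Theorem~\ref{TMain1} leaves open the case of a minimal closed geodesic that is not locally maximal. Its Poincar\'e map then has a nontrivial Jordan block with eigenvalue on the unit circle, and bumpiness alone does not rule this out. Theorem~\ref{TMain2} says nothing about groups all of whose conjugation-invariant norms are stably bounded on every subgroup of finite index.

The two proofs rest on one criterion, Proposition~\ref{PCriterion}. We subtract a conjugation-invariant function on $G$ from the length, and consider long loops for which the difference is bounded. In both situations their lifts follow a bounded number of periodic lines in each period. If there are only finitely many closed geodesics, a lift that changes lines as often as possible keeps its sequence of lines while it is being shortened. Yet it must approach a single line, which is a contradiction.

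Several ingredients are borrowed. The homotopy in Proposition~\ref{PDiverge} is Bangert's device of moving an iterated loop one piece at a time~\cite{Bangert,BK}. The potential and the calibrated curves of Section~\ref{SProof1} are standard in Aubry--Mather theory~\cite{Mather}. The lower bound obtained there from local maximality is an elementary analogue of the crossing energy bound in~\cite{CGGM}. Singling out a minimizing orbit by a perturbation that vanishes on it goes back to Ma\~n\'e~\cite{Mane}, and is also used in~\cite{CM}.

\section{A Deformation Lemma}

We write $L$ for length, $d$ for the distance on $X$, and $N_D(S)$ for the open $D$-neighborhood of a set $S\subseteq X$. A class function on $G$ is evaluated on a loop through its free homotopy class.

A \emph{gauge} is a class function $\psi\colon G\to\R$ such that $\psi(g^k)=k\psi(g)$ for all $k\geq 1$, and $\psi(\gamma)\leq L(\gamma)$ for every loop $\gamma$. The \emph{excess} of a loop is
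$$
E(\gamma)=L(\gamma)-\psi(\gamma)\geq 0,
$$
and it satisfies $E(\gamma^k)=kE(\gamma)$. A nonconstant loop with zero excess is \emph{calibrated}. All of its iterates are shortest in their free homotopy classes, so up to parametrization it is a minimal closed geodesic. The images of the lifts of calibrated loops are called \emph{axes}. Each axis is translated along itself by some $a\in G$ through the distance $\psi(a)>0$. Its stabilizer acts freely and properly on a line by isometries, and is therefore infinite cyclic.

For the rest of this section, assume that \emph{$M$ has only finitely many closed geodesics}.

\begin{proposition}
\label{PNormalize}
Let $\psi_0$ be a class function that takes a positive value and satisfies $\psi_0(g^k)=k\psi_0(g)$ for $k\geq 1$. Then some positive multiple of $\psi_0$ is a gauge with at least one axis.
\end{proposition}

\begin{proof}
Let $\kappa$ be the maximum of $\psi_0(c)/L(c)$ over the oriented prime closed geodesics $c$. A noncontractible loop $\gamma$ is freely homotopic to an iterate $c^k$ with $kL(c)\leq L(\gamma)$. Hence $\kappa>0$ and $\psi_0(\gamma)\leq\kappa L(\gamma)$. Since $\psi_0(1)=0$, the function $\psi_0/\kappa$ is a gauge, and a geodesic attaining the maximum is calibrated.
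\end{proof}

Fix a gauge $\psi$. There are finitely many $G$-orbits of axes, and a compact subset of $X$ meets only finitely many axes. It follows that there is a number $0<\delta<1$ with the following property:
\begin{equation}
\label{EDelta}
\parbox{0.8\textwidth}{two unit speed segments $[0,1]\to X$ that lie on axes, and are at uniform distance at most $2\delta$, lie on the same axis.}
\end{equation}
Indeed, from a sequence of counterexamples with $\delta\to 0$ we would obtain, after translating and passing to a subsequence, two distinct axes sharing a segment.

For $g\in G$, let $\Lambda_g$ be the space of curves $\gamma\colon\R\to X$, locally of class $H^1$, with $\gamma(t+1)=g\gamma(t)$. It covers a component of the free loop space of $M$. The length, the excess, and the energy $\En(\gamma)=\int_0^1|\dot\gamma|^2$ of such a curve are those of the projected loop. We have $L\leq\sqrt{\En}$, with equality at constant speed. The energy satisfies the Palais--Smale condition on the free loop space~\cite{Klingenberg}, and its negative gradient flow lifts to $\Lambda_g$. For $C>0$ put
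$$
\Lambda_g^C=\{\gamma\in\Lambda_g : \sqrt{\En(\gamma)}<\psi(g)+C\}.
$$

\begin{proposition}
\label{PDeform}
Given $C>0$, there is a number $T(C)>0$ with the following property. If $\psi(g)>T(C)$, then there is a locally constant function $\Ax$ from $\Lambda_g^C$ to the set of axes such that
\begin{enumerate}
\item[(i)] if $\gamma$ is a geodesic, then $\Ax(\gamma)$ is its image;
\item[(ii)] every $\gamma$ is joined by a path in $\Lambda_g^C$ to a curve lying in $N_1(\Ax(\gamma))$.
\end{enumerate}
\end{proposition}

\begin{proof}
A prime closed geodesic with positive excess has only finitely many iterates of excess less than $C$. Choose $T(C)>0$ larger than the lengths of all these iterates. If $\psi(g)>T(C)$, then every critical point of $\En$ in $\Lambda_g^C$ is calibrated, and so is an absolute minimum with energy $\psi(g)^2$. By the Palais--Smale condition, the energy tends to this value along every flow line in $\Lambda_g^C$.

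A sequence of loops minimizing the energy in a free homotopy class has a subsequence converging uniformly to a minimizer. Thus, for small $\eta>0$, each $\gamma\in\Lambda_g^\eta$ is at uniform distance less than $\delta$ from a calibrated geodesic in $\Lambda_g$. These geodesics all have speed $\psi(g)$, so by~\eqref{EDelta} the image of the nearby geodesic is unique. Call it $\Ax(\gamma)$. This defines a locally constant function on the open, forward invariant set $\Lambda_g^\eta$.

Every flow line in $\Lambda_g^C$ enters $\Lambda_g^\eta$. Extend $\Ax$ by making it constant along flow lines. The extension is locally constant by continuity of the flow, and it satisfies (i) and (ii).
\end{proof}

The first consequence is that distinct axes cannot stay close for long.

\begin{proposition}
\label{PDiverge}
For each $D>0$ there is a number $f(D)>0$ such that any two distinct axes $\lambda$ and $\mu$ satisfy
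$$
\diam\big(N_D(\lambda)\cap N_D(\mu)\big)\leq f(D).
$$
\end{proposition}

\begin{proof}
Up to the action of $G$, there are only finitely many pairs for which the intersection is nonempty. It is therefore enough to show that each intersection is bounded.

Suppose that it is unbounded for $\lambda$ and $\mu$, and let $a$ translate $\lambda$ through $\psi(a)>0$. For infinitely many integers $k$, the axis $a^k\mu$ meets a fixed compact set. Two of these axes coincide, so some positive power $w$ of $a$ preserves $\mu$. Having no fixed point, $w$ translates $\mu$. The limit of $d(x,w^mx)/m$ does not depend on $x$, so $w$ translates both lines through the same distance $S=\psi(w)$.

Parametrize both lines at unit speed in the direction of translation. As $X$ is simply connected, there is a smooth map $H\colon\R\times[0,1]\to X$ with
$$
H(s,0)=\lambda(s),\qquad H(s,1)=\mu(s),\qquad H(s+S,r)=wH(s,r).
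$$
Put $\beta_s=H(s,\cdot)$ and $B=\max|\partial_rH|$.

We join the two geodesics in $\Lambda_{w^m}$ in three stages, describing a single period of each curve. First, starting from $\lambda|_{[0,mS]}$, insert at its initial point a detour that goes up $\beta_0$ to height $r$ and returns, with $r$ increasing from $0$ to $1$. Next, pass through the concatenations
$$
\beta_0\cdot\mu|_{[0,s]}\cdot\beta_s^{-1}\cdot\lambda|_{[s,mS]},\qquad 0\leq s\leq mS.
$$
Finally, move the two endpoints up $\beta_0$ and $\beta_{mS}$ simultaneously, which leaves $\mu|_{[0,mS]}$.

Traverse the lines at unit speed, allow time $B$ for each unit of $r$, and then rescale the total time to $1$. This gives a continuous path in $\Lambda_{w^m}$ on which $\sqrt{\En}\leq mS+2B$. Since $\psi(w^m)=mS$, the path lies in $\Lambda_{w^m}^{2B+1}$. For large $m$, Proposition~\ref{PDeform} now gives $\lambda=\mu$.
\end{proof}

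\section{Itineraries of Long Loops}

We return to an arbitrary metric. Call a gauge \emph{tight} if for every $C>0$ there is an integer $N\geq 1$ with the following property. Whenever $\gamma\in\Lambda_g$ has excess less than $C$, for any $g$, each arc of $\gamma$ of at most one period can be cut into at most $N$ pieces, each lying in the $N$-neighborhood of an axis.

\begin{proposition}
\label{PCriterion}
Let $\psi$ be a tight gauge. Let $\lambda$ be an axis translated by $a\in G$ through the distance $\psi(a)>0$, and suppose that some $b\in G$ satisfies
\begin{equation}
\label{ETurn}
b\lambda\neq\lambda
\qquad\text{and}\qquad
\inf_{k\geq 1}\big(\psi(a^kb)-k\psi(a)\big)>-\infty.
\end{equation}
Then $M$ has infinitely many closed geodesics.
\end{proposition}

\begin{proof}
Suppose that there are only finitely many, so that Propositions~\ref{PDeform} and~\ref{PDiverge} apply.

Fix $x\in\lambda$. Let $\gamma_k\in\Lambda_{a^kb}$ be the curve whose first period follows $\lambda$ from $x$ to $a^kx$, and then a shortest segment to $a^kbx$. Its length is $k\psi(a)+d(x,bx)$. By~\eqref{ETurn} we may fix $C$ with $E(\gamma_k)<C$ for all $k$. Let $N$ be the corresponding constant in the definition of tightness.

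Call a curve in any $\Lambda_g$ \emph{admissible} if its excess is less than $C$. If $\alpha$ is an arc of at most one period of an admissible curve, with endpoints $y$ and $z$, then
\begin{equation}
\label{ERough}
L(\alpha)<d(y,z)+C,
\end{equation}
because replacing $\alpha$ by a shortest segment leaves the excess nonnegative.

An \emph{$R$-run} along an axis $\mu$ is an arc in $N_{N+1}(\mu)$ whose endpoints are more than $R$ apart. An \emph{$R$-itinerary of size $n\geq 1$} for $\gamma\in\Lambda_g$ consists of nonoverlapping compact intervals $I_m$, $m\in\Z$, in increasing order, and axes $\lambda_m$, such that $\gamma|_{I_m}$ is an $R$-run along $\lambda_m$ and
$$
I_{m+n}=I_m+1,\qquad \lambda_{m+n}=g\lambda_m,\qquad \lambda_m\neq\lambda_{m+1}.
$$

\smallskip
\emph{Step 1: there is a largest size.} Since $a^kb\lambda\neq\lambda$, the curves $\gamma_k$ provide $R$-itineraries of size $1$ for every $R$.

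On the other hand, an $R$-itinerary of an admissible curve has size at most $N$ once $R\geq Nf(N+1)$. To see this, cut the period that begins with $I_1$ into at most $N$ pieces by tightness, and assign to each piece an axis that it follows. For $1\leq m\leq n$, the run on $I_m$ shares with one of these pieces a subarc whose endpoints are more than $R/N$ apart. By Proposition~\ref{PDiverge}, the axis of that piece is $\lambda_m$. The pieces so chosen occur in order, and consecutive ones are different. Hence $n\leq N$.

From now on, let $n$ be the largest integer such that for every $R$ some admissible curve has an $R$-itinerary of size $n$. Fix $R_0\geq Nf(N+1)$ so large that no admissible curve has an $R_0$-itinerary of size greater than $n$, and put
$$
D=N+1+N(R_0+C).
$$

\smallskip
\emph{Step 2: the changes of axis are localized.} Let $\gamma$ be admissible, with an $R_0$-itinerary $(I_m,\lambda_m)$ of size $n$. We claim that there are times $s_m$ between $I_m$ and $I_{m+1}$, with $s_{m+n}=s_m+1$, such that
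\begin{equation}
\label{EPinned}
\gamma([s_{m-1},s_m])\subseteq N_D(\lambda_m).
\end{equation}

Cut the arc between $I_m$ and $I_{m+1}$ into at most $N$ pieces by tightness. Call a piece \emph{long} if its endpoints are more than $R_0$ apart. The long pieces are $R_0$-runs, say along $\mu_1,\ldots,\mu_j$. Consider the maximal blocks of equal consecutive terms in the sequence
$$
\lambda_m,\ \mu_1,\ \ldots,\ \mu_j,\ \lambda_{m+1}.
$$
If there were more than two blocks, we could add to the itinerary one run from each interior block, together with its periodic translates. This would give an $R_0$-itinerary of size greater than $n$. So the sequence consists of copies of $\lambda_m$ followed by copies of $\lambda_{m+1}$.

Let $s_m$ be the final time of the last run in the first block, the run on $I_m$ being included. By~\eqref{ERough}, the pieces that are not long have total length at most $N(R_0+C)$. Therefore the arc between $I_m$ and $I_{m+1}$ lies in $N_D(\lambda_m)$ up to time $s_m$, and in $N_D(\lambda_{m+1})$ from time $s_m$ onwards. Making these choices periodically proves~\eqref{EPinned}.

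\smallskip
\emph{Step 3: a long itinerary persists.} Choose numbers
$$
R_2>N\max\{f(D),R_0+2\},\qquad R_1>\max\{R_2+2f(D),\,T(C)\}+C.
$$
Take an admissible curve $\zeta\in\Lambda_g$ with an $R_1$-itinerary of size $n$, and let $\lambda_m$ be its axes. Parametrize $\zeta$ at constant speed, so that $\zeta\in\Lambda_g^C$. Note that $\psi(g)>R_1-C>T(C)$.

The sets
$$
P_m=N_D(\lambda_m)\cap N_D(\lambda_{m+1})
$$
have diameter at most $f(D)$. By Step 2, an arc of $\zeta$ of at most one period goes from $P_{m-1}$ to $P_m$ and contains an $R_1$-run. By~\eqref{ERough} its endpoints are more than $R_1-C$ apart, and so
\begin{equation}
\label{EFar}
\dist(P_{m-1},P_m)>R_2.
\end{equation}

Let $\mathcal S$ be the set of curves in $\Lambda_g^C$ that have an $R_0$-itinerary of size $n$ along these same axes $\lambda_m$. It contains $\zeta$. Take any $\gamma\in\mathcal S$, with times $s_m$ as in Step 2, so that $\gamma(s_m)\in P_m$. Cut $\gamma|_{[s_{m-1},s_m]}$ into at most $N$ pieces by tightness. By~\eqref{EFar}, one of the pieces has endpoints more than $R_2/N$ apart. Let $J_m$ be its parameter interval, chosen so that $J_{m+n}=J_m+1$.

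This piece lies in $N_D(\lambda_m)$, and $R_2/N>f(D)$, so the axis that it follows is $\lambda_m$. Thus $\gamma(J_m)\subseteq N_N(\lambda_m)$, and the endpoints of $\gamma|_{J_m}$ are more than $R_0+2$ apart. It follows that $(J_m,\lambda_m)$ is an $R_0$-itinerary for every curve in $\Lambda_g^C$ at uniform distance less than $1$ from $\gamma$. As this radius is independent of $\gamma$, the set $\mathcal S$ is a union of path components of $\Lambda_g^C$.

By Proposition~\ref{PDeform}, some curve in $\mathcal S$ lies in $N_1(\mu)$ for a single axis $\mu$. It has $R_0$-runs along $\lambda_1$ and along $\lambda_2$, and $R_0\geq f(N+1)$. Proposition~\ref{PDiverge} gives $\lambda_1=\mu=\lambda_2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{TMain1}}
\label{SProof1}

\begin{proof}[Proof of part (i)]
Condition (i) passes to finite covers, and so does finiteness of the number of closed geodesics. We may therefore assume that $b_1(M)>0$. By~\cite{BH} we may also assume that $G$ is not cyclic. Suppose that there are only finitely many closed geodesics.

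By Proposition~\ref{PNormalize}, there is a closed $1$-form $\omega$ for which $\psi(\gamma)=\int_\gamma\omega$ is a gauge with an axis $\lambda$. The stabilizer of $\lambda$ is cyclic, so $b\lambda\neq\lambda$ for some $b\in G$. Since $\psi$ is a homomorphism, \eqref{ETurn} holds. Proposition~\ref{PCriterion} will give a contradiction once we show that $\psi$ is tight.

\smallskip
\emph{The excess of a path.} Fix $x_0\in M$, and let $u(x)$ be the infimum of $L(\alpha)-\int_\alpha\omega$ over the paths $\alpha$ from $x_0$ to $x$. Closing up with a fixed path shows that $u(x)$ is finite. For a path $\alpha$ from $x$ to $y$, define
$$
E(\alpha)=L(\alpha)-\int_\alpha\omega+u(x)-u(y).
$$
This is nonnegative, is additive under concatenation, and agrees with the excess on loops. Nonnegativity implies that $u$ is Lipschitz, so $E\leq KL$ for some constant $K>0$.

A path with zero excess is shortest in its homotopy class with fixed endpoints, so at unit speed it is a geodesic. Call a unit speed geodesic defined on $\R$ \emph{calibrated} if all its arcs have zero excess. If two calibrated geodesics pass through one point, then switching from one to the other gives a path with zero excess, so their velocities agree there. In particular, the calibrated prime closed geodesics $c_1,\ldots,c_r$ are simple and pairwise disjoint. Let $\Gamma$ be the union of their images.

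We need a compactness observation. Suppose that $\alpha_j\colon\R\to M$ are unit speed curves with $E(\alpha_j|_I)\to 0$ for each compact interval $I$. A subsequence converges uniformly on compact sets to a curve $\alpha$. Since $\omega$ is closed, $L-E$ is continuous under this convergence. Hence $L(\alpha|_I)-E(\alpha|_I)=|I|$. But $L(\alpha|_I)\leq|I|$, so $\alpha$ is a calibrated geodesic.

\smallskip
\emph{Loops of small excess.} We claim that if $\rho>0$ is small, then every calibrated geodesic staying within distance $\rho$ of $\Gamma$ is one of the $c_i$. Let $\alpha_j$ be calibrated geodesics staying within distance $1/j$ of $\Gamma$. Any limit of velocity vectors $\dot\alpha_j(t_j)$ generates a calibrated geodesic that meets $\Gamma$, and so is a velocity vector of some $c_i$. For large $j$, the whole orbit of $\alpha_j$ therefore lies in a prescribed neighborhood of the orbit of some $c_i$. The claim follows from local maximality. Fix such a $\rho$, small enough that the open $\rho$-neighborhood $U$ of $\Gamma$ is tubular.

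There is a $\sigma>0$ such that every noncontractible loop $\gamma$ satisfies
\begin{equation}
\label{EWell}
\max_t\dist(\gamma(t),\Gamma)=\rho\quad\Longrightarrow\quad E(\gamma)\geq\sigma.
\end{equation}
If not, take such loops with excess tending to zero. Parametrize them periodically at unit speed, starting at distance $\rho$ from $\Gamma$. Their periods are bounded below, so the compactness observation applies. The limit is a calibrated geodesic that stays within distance $\rho$ of $\Gamma$ and attains that distance, contrary to the choice of $\rho$.

Decrease $\sigma$ so that every closed geodesic with excess less than $\sigma$ is calibrated. Then
\begin{equation}
\label{ESmall}
\text{every noncontractible loop with excess less than $\sigma$ lies in $U$.}
\end{equation}
Indeed, parametrize such a loop at constant speed and apply the gradient flow of $\En$. The excess remains less than $\sigma$. The flow line accumulates on a closed geodesic with excess less than $\sigma$, which must lie in $\Gamma$. The maximal distance from $\Gamma$ varies continuously along the flow line, and by~\eqref{EWell} it never equals $\rho$. So it was less than $\rho$ at the start.

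\smallskip
\emph{Tightness.} Cover $M$ by $q$ sets of diameter less than $\sigma/(2K)$. Let $\alpha$ be a unit speed path with $E(\alpha)<C$, and suppose that it lies outside $U$ at $m$ times that are pairwise more than $\sigma$ apart. At least $m/q$ of the corresponding points belong to one set of the cover. Successive visits to these points cut out at least $m/q-1$ nonoverlapping arcs.

If $m\geq q(1+2C/\sigma)$, one of these arcs has excess less than $\sigma/2$. Closing it with a shortest segment gives a loop $\gamma$, not contained in $U$, with
$$
E(\gamma)<\sigma<L(\gamma).
$$
Then $\int_\gamma\omega>0$, so $\gamma$ is noncontractible. This contradicts~\eqref{ESmall}. Hence $m<q(1+2C/\sigma)$.

Taking a maximal collection of such times, we see that $\alpha$ lies in $U$ outside fewer than $q(1+2C/\sigma)$ intervals of length $2\sigma$. An arc in $U$ lifts to the $\rho$-neighborhood of an axis. An arc of length at most $2\sigma$ lifts to within distance $2\sigma+\diam M$ of an axis. Thus $\psi$ is tight.
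\end{proof}

\begin{proof}[Proof of part (ii)]
We recall why a minimal closed geodesic $c$ with diagonalizable linearized Poincar\'e map $P$ is hyperbolic, so that part (i) applies.

Since $c$ has no conjugate points, the Riccati equation $V'+V^2+\mathcal R=0$ on its normal bundle has a symmetric solution defined for all time, namely Green's stable solution~\cite{Green}. Here $\mathcal R$ is the curvature operator along $c$. This solution is canonical, and hence has the period $\ell$ of $c$. For a normal Jacobi field $J$, put $W=J'-VJ$. Then $W'=-VW$, and
$$
\frac{d}{dt}\langle J,W\rangle=|W|^2.
$$

Let $Z$ be the real invariant subspace of $P$ belonging to the eigenvalues of modulus one. It is a symplectic subspace. As $P$ is diagonalizable, $P^{k_j}|_Z$ tends to the identity for some integers $k_j\to\infty$. If $J$ has initial data in $Z$, then the values of the nondecreasing function $\langle J,W\rangle$ at the times $k_j\ell$ tend to its value at $0$. Therefore $W=0$. It follows that $Z$ lies in the graph of $V(0)$, which is Lagrangian. So $Z=0$.
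\end{proof}

\section{Conjugation-Invariant Norms and Stable Length}

The \emph{stable length} of $g\in G$ is
$$
\tau(g)=\lim_{k\to\infty}\frac{d(x,g^kx)}{k}.
$$
It is independent of $x\in X$ and is at most $d(x,gx)$, so it is a gauge. Its calibrated loops are exactly the minimal closed geodesics. The hypothesis of Theorem~\ref{TMain2} is used only to verify~\eqref{ETurn} for this gauge.

\begin{proposition}
\label{PNorm}
Suppose that $G$ has a stably unbounded subgroup $G'$ of finite index, and that $M$ has only finitely many closed geodesics. Then there are an axis $\lambda$ of $\tau$, an element $a$ translating it through $\tau(a)>0$, and an element $b$, for which~\eqref{ETurn} holds with $\psi=\tau$.
\end{proposition}

\begin{proof}
The finite cover $X/G'$ has only finitely many closed geodesics, so $G'$ is not cyclic by~\cite{BH}. Choose a conjugation-invariant norm $\nu$ on $G'$ for which
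$$
\psi_0(g)=\lim_{k\to\infty}\frac{\nu(g^k)}{k}
$$
is not identically zero. By Proposition~\ref{PNormalize} we may rescale $\nu$ so that $\psi_0$ is a gauge on $X/G'$ with an axis $\lambda$. Let $a\in G'$ translate $\lambda$ through $\psi_0(a)>0$, and choose $b\in G'$ with $b\lambda\neq\lambda$. Since $\lambda$ is a line, $\tau(a)=\psi_0(a)$, and $\lambda$ is also an axis of $\tau$.

For $g\in G'$ we have $k\psi_0(g)=\psi_0(g^k)\leq d(x,g^kx)$, so $\psi_0(g)\leq\tau(g)$. Moreover, $g^k=((gb)b^{-1})^k$ is the product of $(gb)^k$ and $k$ conjugates of $b^{-1}$, so $\psi_0(g)\leq\psi_0(gb)+\nu(b)$. Together these give
$$
\tau(a^kb)\geq\psi_0(a^kb)\geq k\psi_0(a)-\nu(b)=k\tau(a)-\nu(b),
$$
as required.
\end{proof}

\section{Proof of Theorem~\ref{TMain2}}

If $h$ has infinitely many closed geodesics, take $\phi=0$. Otherwise, let $\tau$ be the stable length of $h$, and let $\phi\geq 0$ be a smooth function whose zero set is the union of the minimal closed geodesics of $h$. Fix $\varepsilon>0$ and put $h_\varepsilon=(1+\varepsilon\phi)^2h$. In this section $L$, $d$ and the arclength $ds$ refer to $h$, so the length of a curve in the metric $h_\varepsilon$ is
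$$
L_\varepsilon(\gamma)=L(\gamma)+\varepsilon\int_\gamma\phi\,ds.
$$
Thus $\tau$ is also a gauge for $h_\varepsilon$, with the same calibrated loops and the same axes. It satisfies~\eqref{ETurn} by Proposition~\ref{PNorm}. We show that it is tight for $h_\varepsilon$.

For an arc $\alpha$ in $X$ from $y$ to $z$, put
$$
e(\alpha)=L(\alpha)-d(y,z)+\varepsilon\int_\alpha\phi\,ds\geq 0.
$$
Let $\delta$ be as in~\eqref{EDelta} for the metric $h$. There is an $\eta>0$ such that every unit speed arc $\alpha\colon[0,2]\to X$ with $e(\alpha)<\eta$ is at uniform distance less than $\delta$ from a unit speed segment of an axis. To see this, take arcs with $e\to 0$. After translating and passing to a subsequence, they converge uniformly to a unit speed geodesic segment on which $\phi$ vanishes. This segment is covered by finitely many axes. One of them contains infinitely many of its points, and hence contains the whole segment.

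Now let $\gamma$ be a loop with $L_\varepsilon(\gamma)-\tau(\gamma)<C$, and let $\alpha\colon[0,S]\to X$ be an arc of at most one period of a lift of $\gamma$, at unit speed. Replacing nonoverlapping subarcs of $\alpha$ by shortest segments gives a loop whose $h$-length is still at least $\tau(\gamma)$. So the sum of the values of $e$ on any such subarcs is less than $C$.

Apply this to the intervals $[j,j+2]\subseteq[0,S]$, first for even integers $j$ and then for odd ones. With at most $2C/\eta$ exceptions, the restriction of $\alpha$ to $[j,j+2]$ is uniformly $\delta$-close to a segment of an axis. By~\eqref{EDelta}, two consecutive nonexceptional values of $j$ give the same axis. Consequently $\alpha$ can be cut into a number of pieces bounded in terms of $C/\eta$, each of which either lies in the $\delta$-neighborhood of an axis or has length at most $2$. Every point of $X$ is within distance $\diam M$ of an axis, and $h_\varepsilon$ is bi-Lipschitz to $h$. Hence $\tau$ is tight for $h_\varepsilon$, and by Proposition~\ref{PCriterion} this metric has infinitely many closed geodesics.

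It remains to deduce genericity. Let $\mathcal U_m$ be the set of metrics having at least $m$ nondegenerate closed geodesics with distinct images. It is open by the implicit function theorem. Given a metric $h'$ with infinitely many closed geodesics, choose $m$ prime ones with distinct images. They have finitely many intersections and self-intersections. There is thus a smooth function $\chi\geq 0$ that vanishes on all of them, and whose Hessian is positive definite in the normal directions along some subarc of each.

These curves remain geodesics for $(1+t\chi)^2h'$. On periodic normal vector fields along any one of them, the index form $I$ is replaced by $I+tQ$, where
$$
Q(Y,Y)=\int\operatorname{Hess}\chi(Y,Y)\geq 0.
$$
A nonzero Jacobi field cannot vanish on an interval, so $Q$ is positive definite on $\ker I$. Suppose that $I+t_jQ$ had a null vector $Y_j$ of unit $H^1$ norm for a sequence of positive numbers $t_j\to 0$. Since $I$ is Fredholm, a subsequence would converge to a unit vector $Y\in\ker I$. The equation $(I+t_jQ)(Y_j,Y)=0$ gives $Q(Y_j,Y)=0$, and hence $Q(Y,Y)=0$, which is impossible. So $(1+t\chi)^2h'\in\mathcal U_m$ for all small $t>0$.

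Together with the first assertion of the theorem, this shows that $\mathcal U_m$ is dense in every conformal class, and therefore in the space of all metrics. The intersection of the sets $\mathcal U_m$ is the required residual set.\qed

\end{document}
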